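\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf A Short Proof for Nearly Orthogonal Sets over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of non-self-orthogonal vectors is $k$-nearly orthogonal if it has no $k+1$ pairwise non-orthogonal members. Chawin and Haviv proved that if $\F$ has characteristic $p$ and $d \geq k^{1/(p-1)}$, then $\F^d$ contains such a set of size $d^{\Omega(k^{1/(p-1)}/\log k)}$. Haviv, Mattheus, Milojevi\'c, and Wigderson raised the exponent to $\Omega(k/\log k)$ for $d \geq k$. We give a short proof of both bounds that uses only the counting of solutions to linear equations and the union bound. The same argument yields the known bipartite and multipartite extensions. No eigenvalues or containers are needed.
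\end{abstract}

\section{Introduction}

Let $\F$ be a field, and equip $\F^d$ with the bilinear form $\ip{x}{y}=\sum_{i=1}^d x_iy_i$. Vectors $x$ and $y$ are orthogonal when $\ip{x}{y}=0$, and $x$ is non-self-orthogonal when $\ip{x}{x}\neq 0$. A set of non-self-orthogonal vectors is $k$-nearly orthogonal if an orthogonal pair can be found among any $k+1$ of its members. We write $\alpha(d,k,\F)$ for the largest size of such a set in $\F^d$. All logarithms in this paper are binary.

The standard basis shows that $\alpha(d,k,\F)\geq d$. In the other direction, $\F^d$ has no $d+1$ non-self-orthogonal vectors that are pairwise orthogonal, so the Erd\H{o}s--Szekeres bound on Ramsey numbers~\cite{ES} gives $\alpha(d,k,\F)<\binom{d+k}{k}$.

The problem was first studied over the reals, following a question of Erd\H{o}s. Rosenfeld~\cite{Ros} proved that $\alpha(d,2,\R)=2d$, and Alon and Szegedy~\cite{AS} proved that $\alpha(d,k,\R)\geq d^{\Omega(\log k/\log\log k)}$. Codenotti, Pudl\'ak, and Resta~\cite{CPR} brought the question to finite fields in connection with circuit complexity. There, much larger sets are known, by the following theorem.

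\begin{theorem}[Chawin and Haviv~\cite{CH}]\label{thm:CH}
To every prime $p$ corresponds a constant $\delta>0$ such that
\[ \alpha(d,k,\F)\geq d^{\delta\cdot k^{1/(p-1)}/\log k} \]
whenever $\F$ is a field of characteristic $p$ and $k \geq 2$ and $d\geq k^{1/(p-1)}$ are integers.
\end{theorem}

\noindent
Haviv, Mattheus, Milojevi\'c, and Wigderson~\cite{HMMW} later obtained the bound $d^{\delta\cdot k/\log k}$ for $d\geq k$ in every positive characteristic. Nenadov and Verlinde~\cite{NV} extended it to a multipartite setting.

\subsection{Our Contribution}

This paper gives a simpler proof of Theorem~\ref{thm:CH}. We prove it in the following stronger form, which also contains the bound of~\cite{HMMW}.

\begin{theorem}\label{thm:main}
Let $\F$ be a field of prime characteristic $p$, let $d,k\geq 2$ be integers, and put $s=\min(d,k)$. Then
\[ \alpha(d,k,\F)\geq d^{\,s/(80p\cdot\log s)}. \]
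\end{theorem}

\noindent
Under the hypotheses of Theorem~\ref{thm:CH} we have $d\geq 2$ and $k^{1/(p-1)}\leq s\leq k$, and therefore $s/\log s\geq k^{1/(p-1)}/\log k$. Hence Theorem~\ref{thm:CH} follows, in its entire range, with $\delta=1/(80p)$.

Changing one estimate in the proof gives a multipartite version.

\begin{theorem}\label{thm:multi}
To every prime $p$ and integer $\ell\geq 2$ corresponds a constant $\delta>0$ with the following property. Let $\F$ be a field of characteristic $p$, let $d\geq 2$ and $k\geq\ell$ be integers, and put $s=\min(d,k)$. Then $\F^d$ contains a set $\calG$ of at least $d^{\delta\cdot s/\log s}$ non-self-orthogonal vectors such that, for all $k$-element sets $G_1,\ldots,G_\ell\subseteq\calG$, not necessarily disjoint, there are pairwise orthogonal vectors $v_1\in G_1,\ldots,v_\ell\in G_\ell$.
\end{theorem}

\noindent
The case $\ell=2$ implies the bipartite theorems of~\cite{CH} and~\cite{HMMW}. The general case is the main theorem of~\cite{NV}. Taking $G_1=\cdots=G_\ell$ recovers the result of~\cite{HMMW} on finding several pairwise orthogonal vectors in every large subset. Thus, apart from the explicit constant, the statements above are known, and our contribution is their proof.

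\subsection{Proof Overview}

Choose $t$ random non-self-orthogonal vectors of $\F_p^{2t}$. Their $\binom t2$ inner products behave almost like independent uniform elements of $\F_p$: no outcome is more than $(2p)^t$ times as likely as it would be in that model. The reason is that a vector that is linearly independent of its predecessors imposes a new linear equation on all later vectors, while a dependent vector is already confined to a subspace of codimension at least $t$. In particular, for fixed $p$, the $t$ vectors are pairwise non-orthogonal with probability $2^{-\Omega(t^2)}$.

Now replace each vector by a tensor product of $m$ independent random vectors. The dimension becomes $(2t)^m$ and the probability becomes $2^{-\Omega(mt^2)}$. By the union bound, as in Erd\H{o}s's lower bound on Ramsey numbers~\cite{Erd}, we can sample $2^{\Omega(mt)}$ products with no $t$ of them pairwise non-orthogonal. For $t\approx s/2$ and $m\approx\log d/\log s$, this is the required number.

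\subsection{Related Work}

The construction by random tensor products is due to Alon and Szegedy~\cite{AS}, building on the randomized graph products of Berman and Schnitger~\cite{BS} and Feige~\cite{Fei}. It is also the construction used in~\cite{CH,HMMW,NV}, and the proofs differ in how they analyze it.

Chawin and Haviv~\cite{CH} cover all pairwise non-orthogonal sets by a few small sets. For $p=2$ they do so with linear algebra alone. For general $p$ they use an embedding of degree $p-1$, the spectrum of the orthogonality graph, and the expander mixing lemma. The proof in~\cite{HMMW} also starts from the spectrum, and counts pairs of sets with no edges between them by adapting an argument of Alon and R\"odl~\cite{AR}. Its extension to several pairwise orthogonal vectors uses hypergraph containers. The proof in~\cite{NV} combines the spectrum with an asymmetric container lemma. Here, Lemma~\ref{lem:key} replaces all of these tools.

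The idea behind that lemma comes from Ramsey theory. Conlon and Ferber~\cite{CF} count tuples of vectors with all inner products zero by choosing a basis first and the remaining vectors from its span. We apply their count to arbitrary prescribed inner products. They also remark that sampling from $\F_2^{2t}$ gives Ramsey graphs, a construction that they trace to Pudl\'ak, R\"odl, and Savick\'y~\cite{PRS}. Estimating the probability of a bad tuple in one random copy of a graph, and then multiplying over independent copies, is the method of Wigderson~\cite{Wig}, which goes back to~\cite{AR}. A similar step appears in~\cite{NV}.

\subsection{Outline}

Section~\ref{sec:prelim} records two elementary facts. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:CH}. Section~\ref{sec:multi} proves Theorem~\ref{thm:multi}.

\section{Preliminaries}\label{sec:prelim}

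A field of characteristic $p$ contains $\F_p$, and appending zeros to vectors does not change their inner products. It is therefore enough to construct our sets over $\F_p$, in any dimension up to $d$. We write $[n]=\{1,\ldots,n\}$.

For $u_1,\ldots,u_m\in\F_p^D$, the tensor product $u_1\otimes\cdots\otimes u_m\in\F_p^{D^m}$ has as its entries all products of one entry from each $u_j$. The distributive law gives
\begin{equation}\label{eq:tensor}
\ip{u_1\otimes\cdots\otimes u_m}{v_1\otimes\cdots\otimes v_m}=\prod_{j=1}^m\ip{u_j}{v_j}.
\end{equation}

Let $V_D$ be the set of non-self-orthogonal vectors of $\F_p^D$. For every $u\in\F_p^{D-1}$, at least one of $(u,0)$ and $(u,1)$ belongs to $V_D$, so $|V_D|\geq p^{D-1}$. Hence, if $x$ is uniform in $V_D$ and $A\subseteq\F_p^D$ is an affine subspace of codimension at least $c$, then
\begin{equation}\label{eq:codim}
\Pr[x\in A]\leq p\cdot p^{-c}.
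\end{equation}

\section{Nearly Orthogonal Sets over Finite Fields}\label{sec:main}

\subsection{A Key Lemma}

\begin{lemma}\label{lem:key}
Let $x_1,\ldots,x_t$ be independent and uniform in $V_{2t}$, and fix a value $a_{ij}\in\F_p$ for each unordered pair $\{i,j\}$ of distinct elements of $[t]$. Then
\[ \Pr\big[\ip{x_i}{x_j}=a_{ij}\text{ for all }i\neq j\big]\leq (2p)^t\cdot p^{-\binom t2}. \]
\end{lemma}

\begin{proof}
For $S\subseteq[t]$, let $E_S$ be the event that the inner products are as prescribed and that $(x_i)_{i\in S}$ is a basis of the span of $x_1,\ldots,x_t$. The event in the lemma is the union of the $2^t$ events $E_S$.

Fix $S$, renumber so that $S=[r]$, and reveal the vectors in order. Given values of $x_1,\ldots,x_{h-1}$ that are consistent with $E_S$, this event confines $x_h$ to an affine subspace of codimension at least $h-1$:
\begin{itemize}
\item If $h\leq r$, then $x_h$ must satisfy the $h-1$ linearly independent equations $\ip{x_i}{x_h}=a_{ih}$ for $i<h$.
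\item If $h>r$, then $x_h$ must lie in the span of $x_1,\ldots,x_r$, whose codimension is $2t-r\geq t\geq h$.
\end{itemize}
By~\eqref{eq:codim}, we get $\Pr[E_S]\leq\prod_{h=1}^t p\cdot p^{-(h-1)}=p^t\cdot p^{-\binom t2}$. Summing over $S$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $s\leq 80p\log s$, then the claimed bound is at most $d$ and the standard basis suffices. So assume that $s>80p\log s$, and in particular that $s>80p$. Put
\[ t=\lfloor s/2\rfloor \qquad\text{and}\qquad \rho=\frac{2^{(t-1)/(2p)}}{2p}. \]
These satisfy
\begin{equation}\label{eq:rho}
\log(\rho/s)\;\geq\;\frac{s-3}{4p}-\log(2ps)\;\geq\;\frac{s}{4p}-4\log s\;\geq\;\frac{s}{5p}.
\end{equation}
Sum Lemma~\ref{lem:key} over the $(p-1)^{\binom t2}$ choices of nonzero values $a_{ij}$. Since $1-1/p\leq 2^{-1/p}$, the probability that $t$ independent uniform vectors of $V_{2t}$ are pairwise non-orthogonal is at most
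\begin{equation}\label{eq:one}
(2p)^t\cdot(1-1/p)^{\binom t2}\leq\rho^{-t}.
\end{equation}

Let $m\geq 1$ be the largest integer with $s^m\leq d$, and let $n=\lfloor\rho^m\rfloor$. Choose vectors $x_i^{(j)}\in V_{2t}$ uniformly and independently for $i\in[n]$ and $j\in[m]$, and set
\[ z_i=x_i^{(1)}\otimes\cdots\otimes x_i^{(m)}. \]
The vectors $z_i$ have length $(2t)^m\leq d$, and they are non-self-orthogonal by~\eqref{eq:tensor}.

Fix a set $I\subseteq[n]$ of size $t$. By~\eqref{eq:tensor}, the vectors $(z_i)_{i\in I}$ are pairwise non-orthogonal only if the vectors $(x_i^{(j)})_{i\in I}$ are pairwise non-orthogonal for every $j\in[m]$. These $m$ events are independent, so by~\eqref{eq:one} they all occur with probability at most $\rho^{-mt}$. As $\binom nt\rho^{-mt}<1$, there is an outcome in which every $t$ terms of the sequence $z_1,\ldots,z_n$ include an orthogonal pair.

For this outcome, the set $\calG=\{z_1,\ldots,z_n\}$ is $k$-nearly orthogonal, because $t\leq k$. No vector occurs $t$ times in the sequence, because the $z_i$ are non-self-orthogonal. Using~\eqref{eq:rho}, and then $d<s^{m+1}\leq s^{2m}$, we conclude that
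\[ |\calG|\;\geq\;\frac nt\;\geq\;\frac{\rho^m}{2t}\;\geq\;(\rho/s)^m\;\geq\;2^{ms/(5p)}\;\geq\;d^{\,s/(10p\cdot\log s)}. \qedhere \]
\end{proof}

\section{The Multipartite Setting}\label{sec:multi}

A transversal of $\ell$ disjoint sets is a choice of one element from each. To prove Theorem~\ref{thm:multi}, we replace~\eqref{eq:one} by a bound on the probability that no transversal is pairwise orthogonal.

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
If $s$ is at most a constant $s_0=s_0(p,\ell)$, then the standard basis works for any $\delta\leq 1/s_0$, since $\ell$ sets of size $k\geq\ell$ have distinct representatives. So assume that $s$ is large in terms of $p$ and $\ell$. By Bertrand's postulate, there is a prime $r$ with $s/(4\ell)\leq r\leq s/(2\ell)$, and $r\geq\ell$ as $s$ is large. Put
\[ t=\ell r,\qquad \gamma=p^{-\binom\ell2},\qquad \rho=\frac{2^{\gamma r/\ell}}{2p}. \]
Then $2t\leq s$, and $\log(\rho/s)\geq\gamma s/(5\ell^2)$ for large $s$.

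Consider $t$ indices split into $\ell$ blocks of size $r$, and identify the $h$th block with $\{h\}\times\F_r$. The $r^2$ transversals
\[ \{(h,\,b+ch)\mid h\in[\ell]\},\qquad b,c\in\F_r, \]
are lines, so no two of them share a pair of indices. If the values $a_{ij}\in\F_p$ are chosen uniformly and independently, then each of these transversals has $a_{ij}=0$ on all of its pairs with probability $\gamma$, independently of the others. The fraction of the $p^{\binom t2}$ choices of values in which no transversal has this property is therefore at most $(1-\gamma)^{r^2}\leq 2^{-\gamma r^2}$. Sum Lemma~\ref{lem:key} over these choices. The probability that $t$ independent uniform vectors of $V_{2t}$, split into these blocks, have no pairwise orthogonal transversal is at most
\begin{equation}\label{eq:multi}
(2p)^t\cdot 2^{-\gamma r^2}=\rho^{-t}.
\end{equation}

With the present $t$ and $\rho$, define $m$, $n$, $x_i^{(j)}$, and $z_i$ as in the proof of Theorem~\ref{thm:main}. Fix disjoint $r$-element sets $I_1,\ldots,I_\ell\subseteq[n]$. If no transversal of these sets indexes pairwise orthogonal vectors $z_i$, then by~\eqref{eq:tensor} the same holds for the vectors $x_i^{(j)}$, for each $j\in[m]$. By~\eqref{eq:multi} and independence, this has probability at most $\rho^{-mt}$. There are fewer than $n^t\leq\rho^{mt}$ choices of $(I_1,\ldots,I_\ell)$, so in some outcome every choice has a transversal whose vectors $z_i$ are pairwise orthogonal.

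Fix such an outcome and let $\calG=\{z_1,\ldots,z_n\}$. Since $k\geq\ell r$, from any $k$-element sets $G_1,\ldots,G_\ell\subseteq\calG$ we can greedily select disjoint $r$-element subsets. These correspond to disjoint sets of indices, which supply the required vectors $v_1,\ldots,v_\ell$. Finally, no vector occurs $t$ times among the $z_i$, as its occurrences could be split into $\ell$ blocks with no orthogonal pair. Hence
\[ |\calG|\;\geq\;\frac nt\;\geq\;(\rho/s)^m\;\geq\;2^{\gamma ms/(5\ell^2)}\;\geq\;d^{\,\gamma s/(10\ell^2\cdot\log s)}, \]
and the theorem holds with $\delta=\min\big(1/s_0,\ \gamma/(10\ell^2)\big)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR}
N.~Alon and V.~R\"odl.
Sharp bounds for some multicolor Ramsey numbers.
{\em Combinatorica}, 25:125--141, 2005.

\bibitem{AS}
N.~Alon and M.~Szegedy.
Large sets of nearly orthogonal vectors.
{\em Graphs Combin.}, 15(1):1--4, 1999.

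\bibitem{BS}
P.~Berman and G.~Schnitger.
On the complexity of approximating the independent set problem.
{\em Inform. and Comput.}, 96(1):77--94, 1992.

\bibitem{CH}
D.~Chawin and I.~Haviv.
Nearly orthogonal sets over finite fields.
In {\em Proc. SoCG 2024}, LIPIcs 293, Article 39, 2024. arXiv:2402.08274.

\bibitem{CPR}
B.~Codenotti, P.~Pudl\'ak, and G.~Resta.
Some structural properties of low-rank matrices related to computational complexity.
{\em Theoret. Comput. Sci.}, 235(1):89--107, 2000.

\bibitem{CF}
D.~Conlon and A.~Ferber.
Lower bounds for multicolor Ramsey numbers.
{\em Adv. Math.}, 378:107528, 2021. arXiv:2009.10458.

\bibitem{Erd}
P.~Erd\H{o}s.
Some remarks on the theory of graphs.
{\em Bull. Amer. Math. Soc.}, 53:292--294, 1947.

\bibitem{ES}
P.~Erd\H{o}s and G.~Szekeres.
A combinatorial problem in geometry.
{\em Compositio Math.}, 2:463--470, 1935.

\bibitem{Fei}
U.~Feige.
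Randomized graph products, chromatic numbers, and the Lov\'asz $\vartheta$-function.
{\em Combinatorica}, 17(1):79--90, 1997.

\bibitem{HMMW}
I.~Haviv, S.~Mattheus, A.~Milojevi\'c, and Y.~Wigderson.
Larger nearly orthogonal sets over finite fields.
{\em Discrete Math.}, 348(4):114373, 2025. arXiv:2404.01057.

\bibitem{NV}
R.~Nenadov and L.~Verlinde.
Multipartite nearly orthogonal sets over finite fields.
arXiv:2411.07549, 2024.

\bibitem{PRS}
P.~Pudl\'ak, V.~R\"odl, and P.~Savick\'y.
Graph complexity.
{\em Acta Inform.}, 25:515--535, 1988.

\bibitem{Ros}
M.~Rosenfeld.
Almost orthogonal lines in $E^d$.
{\em DIMACS Ser. Discrete Math. Theoret. Comput. Sci.}, 4:489--492, 1991.

\bibitem{Wig}
Y.~Wigderson.
An improved lower bound on multicolor Ramsey numbers.
{\em Proc. Amer. Math. Soc.}, 149:2371--2374, 2021. arXiv:2009.12020.

\end{thebibliography}

\end{document}
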